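\documentclass[10pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\Hy}{\mathbf H}
\newcommand{\g}{\mathfrak g}
\newcommand{\al}{\alpha}
\newcommand{\sig}{\sigma}
\newcommand{\Gam}{\Gamma}
\newcommand{\Del}{\Delta}
\newcommand{\conj}{\overline}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Cup products and Property (FA) for lattices in $\SU(2,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
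We give a short proof of Stover's theorem that congruence arithmetic lattices of second type in $\SU(2,1)$ have Property (FA), and hence are not nontrivial amalgams. A single computation with cup products excludes both infinite cyclic and infinite dihedral quotients. It also covers fake projective planes, with no appeal to superrigidity, and it closes a gap in the original treatment of dihedral quotients.
\end{abstract}

\section{Introduction}\label{intro}

A finitely generated group has Serre's Property (FA) when it is not a nontrivial amalgam and has no infinite cyclic quotient. For lattices of higher rank this follows from Kazhdan's Property (T). No lattice in $\SU(2,1)$ has Property (T), and many of them map onto $\Z$. The congruence lattices built from division algebras are more rigid, as the main theorem of Stover's paper asserts \cite[Theorem 1.2 and Corollary 1.3]{St}.

\begin{thm}\label{main}
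Let $\Gam<\SU(2,1)$ be a congruence arithmetic lattice of second type, with or without torsion. Then $\Gam$ has Property (FA). In particular, it is not a nontrivial free product with amalgamation.
\end{thm}

A fake projective plane is a smooth projective surface, other than $\C\mathbb P^2$, with Betti numbers $1,0,1,0,1$. Our proof gives Stover's result on these surfaces \cite[Theorem 1.4]{St} at the same time.

\begin{thm}\label{fake}
If $X$ is a fake projective plane, then $\pi_1(X)$ has Property (FA).
\end{thm}

We keep the opening reduction of \cite{St}. The surfaces in question have Picard number one, by Blasius and Rogawski \cite{BR} in the congruence case. As Yeung observed, they therefore do not map onto curves (see \cite[Lemma 4.2]{St}). A theorem of Gromov and Schoen \cite{GS} then leaves only homomorphisms onto $\Z$ and onto $D_\infty=\Z/2\Z*\Z/2\Z$ to be excluded.

At this point \cite{St} uses three separate arguments: Rogawski's vanishing theorem for $b_1$, a study of the images of congruence subgroups in $D_\infty$, and Klingler's superrigidity theorem for fake projective planes. We replace all three by Proposition \ref{double}. Its idea is that the product of two degree one classes has square zero, whereas a nonzero Hodge class in degree two cannot have square zero when the Picard number is one. Its proof uses linear algebra and the Castelnuovo--de Franchis theorem. To apply it to congruence lattices we quote Rogawski's multiplicity one theorem, in place of his vanishing theorem.

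The dihedral case requires a new argument in any event, because a subgroup of index two in a congruence group is not automatically congruence. Let $\Del$ be the kernel of a surjection $\Gam\to D_\infty$, and let $\Gam_i$ run over the principal congruence subgroups. The proof of Proposition 4.6 in the arXiv text of \cite{St} infers $\bigcap\Gam_i\Del=\Del$ from $\bigcap\Gam_i=\{1\}$, which does not follow. That proof uses only that the $\Gam_i$ are normal of finite index, have $b_1=0$, and intersect trivially. The tower of Calegari and Dunfield has all these properties \cite{CD,BE}, and its base group is \cite[Sec.~2.1]{CD}
\[
\langle u,v,x,y\ :\ u^2,\ v^2,\ x^4,\ y^4,\ yxy^{-1}vx^{-1}v,\ x^{-1}vxvuy^{-1}uy,\ (uy^{-1}uy)^3\rangle .
\]
Setting $x=y=1$ maps this group onto $D_\infty$. We know of no earlier repair of this step, and of no other proof of Theorem \ref{main}.

\section{Preliminaries}\label{prelims}

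This section fixes notation and recalls some standard facts.

\subsection{Congruence lattices of second type}

Let $E$ be a totally imaginary quadratic extension of a totally real number field $F$. Let $D$ be a central division algebra of degree three over $E$, with an involution $\tau$ inducing the nontrivial automorphism of $E/F$. Let $U$ be the $F$-group defined by $\tau(x)x=1$, and let $G<U$ be the kernel of the reduced norm. We assume that
\[
U(F\otimes_\Q\R)\cong \mathrm U(2,1)\times\mathrm U(3)^{[F:\Q]-1},
\]
and we embed $G(F)$ in $\SU(2,1)$ through the first factor. Write $\A_f$ for the finite ad\`eles of $F$. A lattice in $\SU(2,1)$ is a \emph{congruence arithmetic lattice of second type} if, for some such $G$, it contains the intersection of $G(F)$ with a compact open subgroup of $G(\A_f)$. These lattices act cocompactly on the complex hyperbolic plane $\Hy^2_\C$.

\subsection{Property (FA)}\label{fa}

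A group has \emph{Property (FA)} if each of its actions on a tree without inversions fixes a vertex. For finitely generated groups this agrees with the description in the introduction \cite[I.6, Theorem 15]{Se}. If a subgroup of finite index has Property (FA), then so does the whole group, since an action without inversions that has a finite orbit fixes a vertex.

\subsection{The Hodge Lie algebra}\label{hodge}

Let $M$ be a smooth complex projective variety, possibly disconnected. We write cup products by juxtaposition. Let $h$ be the operator on $H^*(M;\C)$ that multiplies $H^{r,s}(M)$ by $r-s$. Each field automorphism $\sig\in\Aut(\C)$ acts on $H^*(M;\Q)\otimes\C$ through the coefficients. Let $\g$ be the complex Lie algebra generated by the $\C$-linear operators
\[
h^\sig=\sig h\sig^{-1},\qquad \sig\in\Aut(\C).
\]
This is the complexified Lie algebra of Mumford's Hodge group (see \cite[Sec.~3]{De}). We need only the following three properties.

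\begin{enumerate}
\item[(a)] $\g$ acts by derivations that preserve degree. It kills rational classes of type $(r,r)$, and it commutes with rational linear maps that preserve Hodge type.
\item[(b)] $\Aut(\C)$ permutes the $\g$-invariant subspaces, and hence the irreducible ones.
\item[(c)] If $L\subset H^2(M;\C)$ is defined over $\Q$, then the subspace of $L$ killed by $\g$ is spanned by rational classes of type $(1,1)$.
\end{enumerate}

Indeed, (a) holds for $h$, hence for each $h^\sig$, hence for $\g$. Each $\sig$ normalizes $\g$, which gives (b). For the same reason the subspace in (c) is stable under $\Aut(\C)$. Its reduced echelon basis in rational coordinates is then fixed by $\Aut(\C)$, and so is rational. These basis vectors have type $(1,1)$ because $h$ kills them.

\section{The proofs of Theorems \ref{main} and \ref{fake}}\label{proofs}

A connected smooth projective surface $X$ has \emph{Picard number one} if its rational $(1,1)$-classes are the rational multiples of an ample class $\kappa$. Since $\kappa^2\neq0$, no nonzero element of $\C\kappa$ has square zero.

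We quote three theorems. The first is due to Gromov and Schoen \cite[Sec.~9]{GS}. A detailed proof of the form stated here is in \cite[Th\'eor\`eme 2 and Sec.~3]{Dx}.

\begin{thm}\label{GS}
Let $X$ be a compact K\"ahler manifold. If $\pi_1(X)=\Gam_1*_\Del\Gam_2$ with $2\le[\Gam_1:\Del]\le\infty$ and $3\le[\Gam_2:\Del]\le\infty$, then there is a surjective holomorphic map from $X$ to a compact Riemann surface.
\end{thm}

The second is due to Blasius and Rogawski \cite[Theorem 3]{BR}.

\begin{thm}\label{BR}
Let $K<G(\A_f)$ be a compact open subgroup such that $G(F)\cap K$ is torsion-free. Then $(G(F)\cap K)\backslash\Hy^2_\C$ has Picard number one.
\end{thm}

The third is Rogawski's multiplicity one theorem \cite[Sec.~14.6]{Ro}.

\begin{thm}\label{Rog}
Every irreducible representation $\pi$ of $U(\A_F)$ occurs in $L^2(U(F)\backslash U(\A_F))$ with multiplicity $m(\pi)\le1$.
\end{thm}

To locate this statement in \cite{Ro}, note that every packet of $U$ is stable by Theorem 14.6.3. For a stable packet, the trace identity in the proof of Proposition 14.6.2 gives $\sum m(\pi)\tr\pi=\sum\pm\tr\pi$, so $m(\pi)\le 1$. This reading is spelled out, for $F=\Q$, in \cite[Lemma 2.2]{Lu}.

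Let $S$ be a smooth projective surface, possibly disconnected. Call $S$ \emph{multiplicity free} if there is an algebra $\mathcal H$ of endomorphisms of $H^2(S;\Q)$, preserving Hodge type, such that $H^{1,1}(S)$ is a direct sum of pairwise nonisomorphic simple $\mathcal H\otimes\C$-modules. The next lemma is the usual translation of Theorem \ref{Rog} into cohomology.

\begin{lem}\label{hecke}
For every neat compact open subgroup $K<U(\A_f)$, the surface
\[
S_K=U(F)\backslash\big(\Hy^2_\C\times U(\A_f)/K\big)
\]
is multiplicity free.
\end{lem}

\begin{proof}
Write $H^2(S_K;\Q)=Z\oplus P$, where $Z$ is spanned by the canonical classes of the components and $P$ is the primitive cohomology. Exactly one irreducible unitary representation $\delta$ of $U(F\otimes\R)$ has primitive cohomology of type $(1,1)$, and that cohomology is one-dimensional \cite[VI.4.11]{BW}. Matsushima's formula therefore reads
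\[
P^{1,1}=\bigoplus_{\pi_f}\big(\pi_f^K\big)^{\oplus m(\delta\otimes\pi_f)} .
\]
The rational Hecke algebra $\mathcal H_K$ acts on $P$ preserving type, and the nonzero spaces $\pi_f^K$ are pairwise nonisomorphic simple $\mathcal H_K\otimes\C$-modules. By Theorem \ref{Rog} we may take $\mathcal H=\End(Z)\times\mathcal H_K$.
\end{proof}

We now come to the main point. Step 2 below is a standard use of the Castelnuovo--de Franchis theorem; compare \cite[Chap.~IV]{BPV} and \cite{CP}.

\begin{prop}\label{double}
Let $X$ be a component of a multiplicity free surface $S$, and suppose that $X$ has Picard number one. If $Y\to X$ is a connected unramified cover of degree at most two, then $b_1(Y)=0$.
\end{prop}

\begin{proof}
Suppose not. Let $V\subset H^1(Y;\C)$ be a nonzero eigenspace of the generator of the deck group. The eigenvalue is $\pm1$, so $V=V^{1,0}\oplus V^{0,1}$ is defined over $\Q$. Moreover, the product of any two elements of $V$ lies in the invariant part of $H^2(Y;\C)$, which we identify with $H^2(X;\C)$.

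Let $\g$ be the Hodge Lie algebra of $Y\sqcup S$. By (a), it preserves $V$ and commutes both with $\mathcal H$ and with pullback from $S$ to $Y$. Write $\g=\g_-\oplus\g_0\oplus\g_+$ according to the sign of the eigenvalues of $\ad h$.

\medskip
\noindent\emph{Step 1. If $u,v\in V$ and $\g$ kills $uv$, then $uv=0$.}

By (c) we have $uv\in\C\kappa$, and $(uv)^2=0$.

\medskip
\noindent\emph{Step 2. If $\al,\beta\in V^{1,0}$ are linearly independent, then $\al\beta\conj\al\conj\beta\neq0$. If they are merely nonzero, then $\al\conj\beta\neq0$.}

View $\al$ and $\beta$ as holomorphic forms. Integration against a K\"ahler form shows that
\begin{equation}\label{pos}
\al\conj\al\kappa\neq0\qquad\text{whenever }\al\neq0 .
\end{equation}
Suppose that $\al,\beta$ are independent and $\al\beta\conj\al\conj\beta=0$. Then the form $\al\wedge\beta$ has $L^2$ norm zero, so it vanishes identically. In this situation the Castelnuovo--de Franchis theorem says that $\al$ and $\beta$ are pulled back by a holomorphic map $f$ from $Y$ onto a compact Riemann surface. So $\al\conj\al$ is a multiple of the rational $(1,1)$-class $f^*[\mathrm{pt}]$, which $\g$ kills. Step 1 gives $\al\conj\al=0$, contrary to \eqref{pos}. The second assertion follows from the first when $\al,\beta$ are independent, and from \eqref{pos} when they are proportional.

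\medskip
\noindent\emph{Step 3. The elements of $\g_0$ commute on $V^{1,0}$.}

Elements $A,B\in\g_0$ preserve Hodge type and commute with $\mathcal H$. By Schur's lemma they act by scalars on each simple summand of $H^{1,1}(S)$. Hence $N=[A,B]$ kills $H^{1,1}(S)$, and therefore kills its pullback $H^{1,1}(X)$. For $0\ne\al\in V^{1,0}$ and $\beta=N\al$ we get
\[
0=N(\al\conj\al)=\beta\conj\al+\al\,N(\conj\al).
\]
Multiplying by $\al$ on the left and by $\conj\beta$ on the right gives $\al\beta\conj\al\conj\beta=0$. By Step 2, $N\al\in\C\al$. As $\al$ was arbitrary, $N$ is a scalar on $V^{1,0}$. This scalar is zero because a commutator has trace zero.

\medskip
\noindent\emph{Step 4. Every irreducible $\g$-submodule $W\subset V$ has $\dim W^{1,0}\le1$ and $\dim W^{0,1}\le1$.}

Since $h\in\g$, we have $W=W^{1,0}\oplus W^{0,1}$. If $W^{1,0}\neq0$, then by Step 3 it contains a common eigenvector $\al$ of $\g_0$. Also $\g_+\al=0$, because $1$ is the largest eigenvalue of $h$ on $V$. By irreducibility and the Poincar\'e--Birkhoff--Witt theorem, $\al$ generates $W$ under $\g_-$. Since $\g_-$ lowers the eigenvalues of $h$, this gives $W^{1,0}=\C\al$. The same argument for $\conj W$ bounds $\dim W^{0,1}$.

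\medskip
\noindent\emph{Step 5. The contradiction.}

Suppose first that $V$ contains a $\g$-invariant line. This line and its conjugate are $\C\al$ and $\C\conj\al$ for some $\al\in V^{1,0}$, and both are invariant. Thus each $A\in\g$ multiplies $\al\conj\al$ by a scalar $c$. By (a), $A$ kills $\kappa$ and $H^4(Y;\C)$, so
\[
0=A(\al\conj\al\kappa)=c\,\al\conj\al\kappa .
\]
By \eqref{pos}, $c=0$. Thus $\g$ kills the nonzero class $\al\conj\al$, contradicting Step 1.

By Step 4, every irreducible submodule of $V$ therefore has a basis $\al,\conj\beta$ with $\al,\beta\in V^{1,0}$. In particular, $h$ has trace zero on each of them. Fix one, say $W$. By (b), $\sig^{-1}W$ is another, so
\[
\tr(h^\sig|W)=\sig\big(\tr(h|\sig^{-1}W)\big)=0\qquad\text{for all }\sig\in\Aut(\C).
\]
The $h^\sig$ generate $\g$, so every $A\in\g$ has trace zero on $W$. The cup product is alternating on $W$, whence
\[
A(\al\conj\beta)=\tr(A|W)\,\al\conj\beta=0 .
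\]
Step 1 now gives $\al\conj\beta=0$, contradicting Step 2.
\end{proof}

\begin{rem}
For a fake projective plane the proof ends at \eqref{pos} and needs no Lie algebra: $\al\conj\al$ would be a nonzero class of square zero in $H^2(X;\C)=\C\kappa$.
\end{rem}

\begin{proof}[Proof of Theorems \ref{main} and \ref{fake}]
Given $\Gam$ as in Theorem \ref{main}, choose a neat compact open subgroup $K<U(\A_f)$ with $G(F)\cap K<\Gam$. The reduced norm of an element of $U(F)\cap K$ is an algebraic integer whose conjugates all have absolute value one. It is therefore a root of unity, and it equals $1$ by neatness. Hence $U(F)\cap K=G(F)\cap K$, and $X=(G(F)\cap K)\backslash\Hy^2_\C$ is a component of $S_K$. By Theorem \ref{BR} and Lemma \ref{hecke}, $X$ satisfies the hypotheses of Proposition \ref{double}. So does a fake projective plane $X$, with $S=X$ and $\mathcal H=\Q$. By Sec.~\ref{fa}, it suffices in both cases to show that $\pi_1(X)$ is not a nontrivial amalgam and does not map onto $\Z$.

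Proposition \ref{double} shows that no subgroup of index at most two in $\pi_1(X)$ maps onto $\Z$. Hence $\pi_1(X)$ maps onto neither $\Z$ nor $D_\infty$.

Suppose that $\pi_1(X)=\Gam_1*_\Del\Gam_2$ nontrivially. If $\Del$ had index two in both factors, it would be normal with quotient $D_\infty$. So one index is at least three, and Theorem \ref{GS} maps $X$ holomorphically onto a compact Riemann surface. The class of a fiber is a nonzero rational $(1,1)$-class of square zero. This is impossible because $X$ has Picard number one.
\end{proof}

\end{document}
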